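\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\begin{document}

\title{Linear Multi-Message PIR Schemes with Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-message Private Information Retrieval (PIR), a user downloads $P$ out of $M$ files from $N$ replicated servers, and no single server may learn which files were chosen. Banawan and Ulukus found the best possible rate when $M\leq 2P$ and when $P$ divides $M$. In the remaining cases they left a gap between their upper and lower bounds.

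We close this gap for linear schemes that retrieve two files: we give the exact optimal rate for every number of servers, every number of files and every finite field. In each case that was open, the answer lies strictly between the two known bounds. For two servers and five files it is $14/23$. For every fixed $N$ and $P$, we show that the optimal linear rate is $(1-1/N)/(1-(1+o(1))N^{-M/P})$ as $M\to\infty$. We also prove that when $P\geq2$, $M>2P$ and $M\equiv1\pmod P$, the upper bound of Banawan and Ulukus is not the capacity, even if non-linear schemes are allowed.

Our construction balances the multiplicities of several types of sums, as Blackburn and Etzion did for PIR array codes, and uses an exterior power as its last type. The matching upper bound comes from a chain complex attached to the answer of one server.
\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR), introduced in~\cite{CGKS98}, is the problem of reading from a database without telling the servers that hold it what is being read. When the files are long, the cost of a scheme is dominated by the download. Its \emph{rate} is the number of wanted symbols per downloaded symbol, and the best possible rate is the \emph{capacity}. Sun and Jafar~\cite{SJ17} determined the capacity for one wanted file and non-colluding servers that each store the whole database.

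A user who wants several files can do better than to fetch them one at a time. This was shown by Banawan and Ulukus~\cite{BU18}, who determined the capacity of \emph{multi-message} PIR in two ranges of parameters. This paper is about the parameters that they left open.

Here is the model. Each of $N\geq 2$ servers stores $M$ independent files $W_1,\ldots,W_M$, uniformly distributed in $\F^L$ for some finite field $\F$. The user wants the files $W_I$ indexed by a $P$-subset $I$ of $[M]=\{1,\ldots,M\}$. She sends random queries $Q_1,\ldots,Q_N$ that are independent of the files. Server $i$ returns an answer $A_i$, which is a function of $Q_i$ and the files. Privacy means that the distribution of each single $Q_i$ does not depend on $I$. The rate is $PL/\sum_iH(A_i\mid Q_i)$, with logarithms to base $|\F|$. The capacity $C(N,M,P)$ is the supremum of the rates at which $W_I$ can be recovered with error probability tending to zero; the length $L$ is unrestricted.

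A scheme is \emph{linear} if, for every query, the answer is a linear function of the files, and the user always decodes correctly. Let $E_j$ be the $L$-dimensional space of linear forms in the symbols of $W_j$. Write $E_S=\bigoplus_{j\in S}E_j$ and $E=E_{[M]}$. An answer is then described by a subspace of $E$. So a linear scheme consists, for each $I$, of random subspaces $V_1,\ldots,V_N$ of $E$ such that
\begin{itemize}
\item $E_I\subseteq V_1+\cdots+V_N$;
\item the distribution of each $V_i$ does not depend on $I$.
\end{itemize}
Its rate is $PL/\sum_i\Ex\dim V_i$. We write $\Clin(N,M,P)$ for the supremum of these rates. A linear scheme over a finite extension of $\F$ is also a linear scheme over $\F$, with longer files and the same rate. We may therefore enlarge the field in our constructions.

It is convenient to write every rate in the form
\[
R(\theta)=\frac{1-1/N}{1-\theta},
\]
which is an increasing function of $\theta<1$. We also need the integer sequences defined for $j\geq0$ by
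\begin{equation}
\label{eq:f}
f_0(j)=N^{\lfloor j/P\rfloor},\qquad f_k(j)=\sum_{i=0}^{P-1}f_{k-1}(j+i)\quad(k\geq1).
\end{equation}
In this notation, the results of~\cite{BU18} are as follows.

\begin{theorem}
\label{thm:BUupper}
Let $M=\alpha P+\beta$ with $0\leq\beta<P$, and put
\[
\theta^+=N^{-\alpha}\Bigl(1-\frac{\beta}{P}\Bigl(1-\frac1N\Bigr)\Bigr).
\]
Then $C(N,M,P)\leq R(\theta^+)$. A linear scheme attains this bound if $M\leq 2P$ or $\beta=0$.
\end{theorem}

\begin{theorem}
\label{thm:BUlower}
If $M\geq 2P$, then $\Clin(N,M,P)\geq R\bigl(f_{M-P}(0)/f_{M-P}(M)\bigr)$.
\end{theorem}

The first open case is $(N,M,P)=(2,5,2)$, where these bounds are $8/13$ and $17/28$. Wang, Heidarzadeh and Sprintson~\cite{WHS22} later gave schemes that work with short files. The same authors~\cite{HWS25} used linear programming to optimise schemes whose answers are sums of symbols, which raises $17/28$ to $82/135$. Multi-message retrieval has also been studied for coded storage and colluding servers; see~\cite{STXZ26,SZ26} for recent work. To our knowledge, neither $C$ nor $\Clin$ was known in any case with $M>2P$ and $P\nmid M$, and Theorem~\ref{thm:BUupper} had not been improved.

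Our main result is that for all $N\geq2$ and all odd $M\geq5$ we have $\Clin(N,M,2)=R(\theta^*)$, where
\begin{equation}
\label{eq:thetastar}
\theta^*=N^{-M/2}\,\frac{(\sqrt N+1)^{M-2}+(\sqrt N-1)^{M-2}}{(\sqrt N+1)^{M-2}-(\sqrt N-1)^{M-2}}.
\end{equation}
Together with Theorem~\ref{thm:BUupper}, this settles the linear problem for $P=2$. For larger $P$ we obtain new lower bounds, and we determine $\Clin-(1-1/N)$ up to a factor $1+o(1)$. For unrestricted schemes we prove that Theorem~\ref{thm:BUupper} is not tight when $P\geq2$, $M>2P$ and $M\equiv 1\pmod P$. We do not determine the exact value of $C$ in the open cases, or the exact value of $\Clin$ in the open cases with $P\geq3$.

The starting point is the method that Blackburn and Etzion~\cite{BE19} used to construct PIR array codes. They sort sums into types by their number of terms, and let all sums of one type occur equally often. The multiplicities are chosen so that, whichever part of the database is wanted, a perfect matching cancels the unwanted terms. When their main parameter is not an integer, the last type is given a different form. Similar layers of sums appear independently in~\cite{SJ17}, and then in~\cite{BU18}. Our problem also concerns a parameter, $M/P$, that fails to be an integer, and our gain comes entirely from the last type. We use a block that behaves like a complete layer of sums on \emph{any} $M-P$ of the files, but is much smaller than a complete layer on all $M$ files. This block is an exterior power. The same algebra underlies the determinant codes of Elyasi and Mohajer~\cite{EM16,DLW21} for node repair, and its use with vectors in general position goes back to Lov\'asz~\cite{Lov77}.

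We use the following notation throughout.
\begin{enumerate}
\item $I$ is the set of $P$ wanted files.
\item $\nu=N^{1/P}$.
\item $V[S]=V\cap E_S$, for a subspace $V$ of $E$ and $S\subseteq[M]$.
\item $\Delta$ is the forward difference operator, so $\Delta g(j)=g(j+1)-g(j)$.
\end{enumerate}

Section~\ref{sec:upper} contains the upper bounds, first for arbitrary schemes and then for linear ones. Section~\ref{sec:lower} contains the constructions. We treat the smallest case in Subsection~\ref{sec:small} and the general case in Subsection~\ref{sec:general}, where the exact result for $P=2$ appears as Corollary~\ref{cor:exact}. The asymptotic result is Theorem~\ref{thm:asymptotic} in Subsection~\ref{sec:asymptotic}. Section~\ref{sec:conclude} lists some open problems.

\section{Upper Bounds}
\label{sec:upper}

The user may relabel the files and the servers by uniformly random permutations, which she announces to all servers. This preserves the rate, privacy and linearity, so we assume that it has been done. All entropies below are conditioned on the queries.

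By privacy and symmetry, the quantity $d(j)=I(A_i;W_J)$ depends only on $j=|J|$. In a linear scheme, $d(j)=\Ex\dim V_i[J]$. Define the \emph{profile} $D$ and the \emph{slack} $\varepsilon$ of a scheme by
\begin{align*}
D(j)&=d(j)-d(M)+\frac{PL}{N-1}&&(0\leq j\leq M),\\
\varepsilon(j)&=D(j+P)-N\,D(j)&&(0\leq j\leq M-P).
\end{align*}
Since $H(A_i)=d(M)=D(M)-D(0)$, the scheme has rate
\begin{equation}
\label{eq:rate}
R\bigl(D(0)/D(M)\bigr).
\end{equation}
For $x\notin J$ we have $\Delta D(j)=I(A_i,W_J;W_x)$. Hence $D$ is non-decreasing and convex.

The next lemma is the basic step of the upper bounds in~\cite{BU18,SJ17}, with the error terms retained. Write $A=(A_1,\ldots,A_N)$, and put
\[
\rho(J)=\sum_{i=1}^NH(A_i\mid W_J)-H(A\mid W_J)\geq0.
\]

\begin{lemma}
\label{lem:slack}
If $J$ is disjoint from the wanted set $I$, then
\[
\rho(J)+H(A\mid A_1,W_{I\cup J})=\varepsilon(|J|)+H(W_I\mid A,W_J).
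\]
In particular, a linear scheme satisfies $0\leq\rho(J)\leq\varepsilon(|J|)$.
\end{lemma}
\begin{proof}
Expanding $H(A,W_I\mid W_J)$ in two ways gives
\[
H(A\mid W_J)+H(W_I\mid A,W_J)=PL+H(A_1\mid W_{I\cup J})+H(A\mid A_1,W_{I\cup J}).
\]
Now substitute $H(A_i\mid W_S)=D(M)-D(|S|)$ and $PL=(N-1)D(M)$.
\end{proof}

Our first bound applies to all schemes. It uses the inequality of Zhang and Yeung~\cite{ZY98}, which states that any four finite random variables satisfy
\begin{equation}
\label{eq:ZY}
2I(B_1;B_2)\leq I(X;Y)+I(X;B_1,B_2)+3I(B_1;B_2\mid X)+I(B_1;B_2\mid Y).
\end{equation}
We also borrow their device of adjoining conditionally independent copies of a variable.

\begin{theorem}
\label{thm:strict}
If $P\geq2$, $M>2P$ and $M\equiv1\pmod P$, then $C(N,M,P)<R(\theta^+)$.
\end{theorem}
\begin{proof}
Suppose that a sequence of schemes has error probability tending to $0$ and rate tending to $R(\theta^+)$. Fix a wanted set $I$ with $1,2\notin I$ and $3\in I$, and write $W=W_{[M]}$. For each scheme and each value of the queries, adjoin random variables $Y_1,Y_2$ as follows. Given $W$ they are independent, and $Y_i$ is drawn from the conditional distribution of $W_3$ given $(A_i,W_1,W_2)$.

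Divide all entropies by $L$, and pass to a subsequence on which they all converge. From now on we work with the limits. By Fano's inequality the last term in Lemma~\ref{lem:slack} vanishes, so $\varepsilon\geq0$.

We first determine the profile. Let $D^+$ be the function that is linear on $[M-P,M]$ and satisfies $D^+(M)=D(M)$ and $D^+(j+P)=N D^+(j)$. Convexity and $\varepsilon\geq0$ give $D\leq D^+$. By~\eqref{eq:rate} we have $D(0)=\theta^+D(M)=D^+(0)$. So for $1\leq t\leq\alpha$ we have $D(tP)\geq N^tD(0)=D^+(tP)$, and equality must hold. The point $tP$ is interior to the interval $[(t-1)P+1,tP+1]$, on which $D^+$ is linear. By convexity, $D=D^+$ on this interval. Hence $D=D^+$ everywhere. In particular $\varepsilon=0$, and $D$ is linear on $[1,P+1]$ with some slope $\delta>0$.

It follows that for distinct $x,y,z$ we have
\begin{equation}
\label{eq:a}
I(W_x;W_y\mid A_i,W_z)=\Delta^2D(1)=0.
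\end{equation}
Lemma~\ref{lem:slack} gives $I(A_1;A_2\mid W_j)=0$ for $j=1,2$. It also gives $H(A_2\mid A_1,W_I)=0$, and so
\begin{equation}
\label{eq:b}
I(W_1;A_1,A_2,W_I)=\Delta D(P)=\delta.
\end{equation}

We claim that
\begin{equation}
\label{eq:c}
I(Y_i;W,Y_{3-i}\mid A_i,W_j)=0\qquad(i=1,2;\ j=1,2,3).
\end{equation}
By the definition of $Y_i$, the left hand side equals $I(Y_i;W_1,W_2\mid A_i,W_j)$. For $j=1,2$ this is zero by~\eqref{eq:a}, because $(A_i,W_1,W_2,Y_i)$ is distributed as $(A_i,W_1,W_2,W_3)$. For $j=3$ it is at most
\[
I(W_1;W_2\mid A_i,W_3)+I(Y_i;W_1\mid A_i,W_2,W_3)+I(Y_i;W_2\mid A_i,W_1,W_3).
\]
These terms vanish by~\eqref{eq:a} and the cases $j=1,2$. This proves the claim.

Put $B_i=(A_i,Y_i)$. By~\eqref{eq:c} and the chain rule,
\[
I(B_1;B_2\mid W_j)=I(A_1;A_2\mid W_j)=0\qquad(j=1,2).
\]
We have $I(W_1;B_i)=I(W_1;A_i,W_3)=\delta$. On the other hand, \eqref{eq:b} and the case $j=3$ of~\eqref{eq:c} give $I(W_1;B_1,B_2)\leq\delta$. Hence $I(W_1;B_1\mid B_2)=0$, and
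\[
I(B_1;B_2)\geq I(B_1;W_1)-I(B_1;W_1\mid B_2)=\delta.
\]
Now~\eqref{eq:ZY}, with $X=W_1$ and $Y=W_2$, gives $2\delta\leq\delta$. This is a contradiction.
\end{proof}

For linear schemes we can say much more. Suppose for a moment that every answer is a list of sums in which no symbol occurs twice. Then $\Delta^sD(0)$ is the expected number of sums that involve exactly a given set of $s$ files, so it is non-negative. For general subspaces it can be negative. The next theorem shows that, unless $s$ is close to $M$, this is possible only when there is slack. The proof uses a Koszul-type complex, of the kind that appears in the homology of FI-modules~\cite{CE17}.

\begin{theorem}
\label{thm:differences}
Let $u\geq0$ and $s\geq1$ satisfy $u+s\leq M-P+1$. The profile of a linear scheme satisfies
\begin{equation}
\label{eq:differences}
\Delta^sD(u)\geq-\frac1N\sum_{\substack{0\leq j\leq s-2\\ j\equiv s\ (\mathrm{mod}\ 2)}}\binom sj\varepsilon(u+j).
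\end{equation}
\end{theorem}
\begin{proof}
Setting $u$ of the files to zero gives a linear scheme for the other $M-u$ files. In this scheme $d(j)$ is replaced by $d(u+j)-d(u)$, so its profile is $j\mapsto D(u+j)$. We may therefore assume that $u=0$. Let $S=\{1,\ldots,s\}$.

Suppose that $G$ is a finite set of integers, and that $(X_B)_{B\subseteq G}$ are subspaces of one vector space with $X_B\subseteq X_{B'}$ whenever $B'\subseteq B$. Such a family defines a chain complex. Its term in degree $p$ is $\bigoplus_{|B|=p}X_B$. Writing $(x,B)$ for the element $x$ of the summand $X_B$, its differential is
\[
\partial(x,B)=\sum_{l=1}^p(-1)^{l-1}(x,B\setminus\{b_l\}),\qquad B=\{b_1<\cdots<b_p\}.
\]
We write $\sH_p$ for homology in degree $p$.

Let $V$ be a subspace of $E$, let $0\leq t\leq s$, and take $G=\{t+1,\ldots,s\}$. Let $\cK^t(V)$ be the complex of the family $X_B=V[S\setminus B]$. For $t\geq1$, let $\cL^t(V)$ be its subcomplex given by $X_B=V[S\setminus(B\cup\{t\})]$. Splitting the summands of $\cK^{t-1}(V)$ according to whether $t\in B$ shows that $\cK^{t-1}(V)$ is the mapping cone of the inclusion $\cL^t(V)\to\cK^t(V)$. So for $p\geq1$ there is an exact sequence
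\[
\sH_p(\cK^t(V))\to\sH_p(\cK^{t-1}(V))\to\sH_{p-1}(\cL^t(V))\to\sH_{p-1}(\cK^t(V)).
\]
Let $\kappa_{t,p}(V)$ be the dimension of the kernel of the last map. The complex $\cK^s(V)$ is concentrated in degree $0$, and so
\begin{equation}
\label{eq:kappa}
\dim\sH_p(\cK^0(V))\leq\sum_{t=1}^s\kappa_{t,p}(V)\qquad(p\geq1).
\end{equation}

The number $\kappa_{t,p}(V_i)$ depends on the query to a single server. By privacy, we may estimate its expectation using any wanted set, and we may use different sets for different values of $t$. Fix $t$, and choose $I$ with $I\cap S=\{t\}$. This is possible because $s+P-1\leq M$.

Let $U=V_1\oplus\cdots\oplus V_N$ be the external direct sum, with inclusions $\iota_i\colon V_i\to U$. Let $\sigma\colon U\to E$ be the summation map, and put $U\langle J\rangle=\sigma^{-1}(E_J)$. Then $H(A\mid W_J)=\Ex(\dim U-\dim U\langle J\rangle)$. So for $J$ disjoint from $I$, Lemma~\ref{lem:slack} gives
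\begin{equation}
\label{eq:quotient}
\Ex\dim\Bigl(U\langle J\rangle\Big/\bigoplus_iV_i[J]\Bigr)=\rho(J)\leq\varepsilon(|J|).
\end{equation}
Let $\widetilde{\cL}$ be the complex of the family $X_B=U\langle S\setminus(B\cup\{t\})\rangle$, where $B\subseteq\{t+1,\ldots,s\}$. It contains $\cL=\bigoplus_i\cL^t(V_i)$ as a subcomplex.

The file $W_t$ can be decoded, so there is a linear map $\lambda\colon E_t\to U$ such that $\sigma\lambda$ is the identity on $E_t$. Let $\pi\colon E\to E_t$ be the projection. The linear map
\[
V_i\to U,\qquad v\mapsto\iota_i(v)-\lambda\pi(v)
\]
sends $V_i[S\setminus B]$ into $U\langle S\setminus(B\cup\{t\})\rangle$, and it agrees with $\iota_i$ on $V_i[S\setminus\{t\}]$. Thus the inclusion $\cL^t(V_i)\to\widetilde{\cL}$ factors through $\cK^t(V_i)$. It follows that the kernel of $\sH_{p-1}(\cL)\to\sH_{p-1}(\widetilde{\cL})$ has dimension at least $\sum_i\kappa_{t,p}(V_i)$.

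This kernel is the image of $\sH_p(\widetilde{\cL}/\cL)$. Its dimension is therefore at most that of the degree $p$ term of $\widetilde{\cL}/\cL$. That term is a direct sum of $\binom{s-t}{p}$ quotients of the form~\eqref{eq:quotient}, each with $|J|=s-1-p$. Hence
\[
N\,\Ex\,\kappa_{t,p}(V_1)\leq\binom{s-t}{p}\varepsilon(s-1-p),
\]
where the right hand side is read as $0$ when $p>s-t$. Summing over $t$ and using~\eqref{eq:kappa}, we obtain
\[
\Ex\dim\sH_p(\cK^0(V_1))\leq\frac1N\binom{s}{p+1}\varepsilon(s-1-p)\qquad(p\geq1).
\]

Finally, the expected Euler characteristic of $\cK^0(V_1)$ is
\[
\sum_{p=0}^s(-1)^p\binom spd(s-p)=\Delta^sD(0).
\]
The Euler characteristic of a complex is at least $-\sum_{p\text{ odd}}\dim\sH_p$. Putting $j=s-1-p$ gives~\eqref{eq:differences}.
\end{proof}

\begin{theorem}
\label{thm:upperP2}
For odd $M\geq5$ we have $\Clin(N,M,2)\leq R(\theta^*)$, where $\theta^*$ is given by~\eqref{eq:thetastar}.
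\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:differences} with $u=0$ and with the odd number $s=M-2$. Since $\varepsilon(s)\geq0$ and $D(j)+\varepsilon(j)/N=D(j+2)/N$, we find that
\[
\sum_{j\text{ even}}\binom sjD(j)\leq\frac1N\sum_{j\text{ odd}}\binom sjD(j+2).
\]
Here $\nu=\sqrt N$. As $\varepsilon\geq0$, we have $D(j)\geq\nu^jD(0)$ for even $j$, and $D(j+2)/N\leq\nu^{j-M}D(M)$ for odd $j$. Therefore
\begin{equation}
\label{eq:oddeven}
\frac{D(0)}{D(M)}\leq\nu^{-M}\,\frac{\sum_{j\text{ odd}}\binom sj\nu^j}{\sum_{j\text{ even}}\binom sj\nu^j}=\theta^*.
\end{equation}
The theorem follows from~\eqref{eq:rate}.
\end{proof}

\begin{remark}
Let $P=2$ and let $M\geq5$ be odd. If every answer is a list of sums in which no symbol occurs twice, then $\Delta^MD(0)\geq0$. The same calculation then bounds $D(0)/D(M)$ by the expression~\eqref{eq:thetastar} with the exponents $M-2$ replaced by $M$, and this is strictly smaller than $\theta^*$. For $N=2$ and $M=5$ the resulting bound on the rate is $82/135$. So answers of another kind are needed to attain Theorem~\ref{thm:upperP2}.
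\end{remark}

\section{Lower Bounds on the Rate}
\label{sec:lower}

In our schemes, all answers have the same shape. Balanced multiplicities allow the unwanted terms to be cancelled between servers. The equations that remain must then be shared out evenly among the wanted files. For this we use Rado's extension~\cite{Rado42} of Hall's marriage theorem, in the following form.

\begin{theorem}
\label{thm:Rado}
Let $Y_1,\ldots,Y_P$ be subspaces of a vector space. Suppose that, for every $t$, the sum of any $t$ of them has dimension at least $tL$. Then one can choose $L$ vectors from each $Y_j$ so that the $PL$ chosen vectors are linearly independent.
\end{theorem}

\subsection{Two Files out of Five from Two Servers}
\label{sec:small}

We begin with the smallest case, where the scheme can be written out in full. Fix five planes $\Pi_1,\ldots,\Pi_5$ through the origin of $\F^3$, no three of which contain a common line. Each server returns two single symbols from every file, and one sum of two symbols for every pair of files. It also returns a vector $w_1+\cdots+w_5\in\F^3$, where $w_j\in\Pi_j$ encodes two further symbols of file $j$. This is $10+10+3=23$ symbols in all, formed from eight distinct symbols of each file.

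Let $L=14$. Call the files $a,b,c,x,y$, and suppose that $x$ and $y$ are wanted. Choose coordinates on $\F^3$ in which the planes of the three unwanted files are the coordinate planes. Choose bases $g_1,g_2$ of $\Pi_4$ and $g_3,g_4$ of $\Pi_5$, with $g_1\notin\Pi_5$ and $g_3\notin\Pi_4$. The two answers are as follows.
\[
\begin{array}{|c|c|}\hline
\text{Server 1}&\text{Server 2}\\\hline
a_1,\ a_2,\ b_1,\ b_2,\ c_1,\ c_2&a_3,\ a_4,\ b_3,\ b_4,\ c_3,\ c_4\\
x_1,\ x_2,\ y_1,\ y_2&x_3,\ x_4,\ y_3,\ y_4\\\hline
a_3+x_5,\ b_3+x_6,\ c_3+x_7&a_1+x_8,\ b_1+x_9,\ c_1+x_{10}\\
a_4+y_5,\ b_4+y_6,\ c_4+y_7&a_2+y_8,\ b_2+y_9,\ c_2+y_{10}\\
a_5+b_5,\ a_6+c_5,\ b_6+c_6&a_7+b_7,\ a_8+c_7,\ b_8+c_8\\
x_{11}+y_3&x_1+y_{11}\\\hline
(a_7+b_7,\ a_8+c_7,\ b_8+c_8)&(a_5+b_5,\ a_6+c_5,\ b_6+c_6)\\
{}+x_{12}g_1+x_{13}g_2+y_{12}g_3+y_4g_4&{}+x_{14}g_1+x_2g_2+y_{13}g_3+y_{14}g_4\\\hline
\end{array}
\]
The first two blocks give $x_1,\ldots,x_{11}$ and $y_1,\ldots,y_{11}$. They also cancel the unwanted terms in the last block, which then gives the other six wanted symbols. The rate is $28/46=14/23$.

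Any three of the planes can serve as the coordinate planes, so answers of the same shape work for every wanted pair. To obtain privacy, the user applies a secret uniformly random change of basis to each file, and tells each server only the subspace that it should return.

\subsection{A General Construction}
\label{sec:general}

We first make the idea of a shape precise. A \emph{template} is a finite-dimensional space $T$ together with subspaces $K_1,\ldots,K_M$ whose intersection is zero. One should think of $K_j$ as the part of an answer that does not involve file $j$. A \emph{realisation} of the template is a subspace
\[
\{\varphi_1(v)+\cdots+\varphi_M(v):v\in T\}\subseteq E,
\]
where each $\varphi_j\colon T\to E_j$ is a linear map with kernel $K_j$. Every realisation has dimension $\dim T$, and the group $\prod_j\mathrm{GL}(E_j)$ acts transitively on the realisations.

For a $P$-set $I$, put
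\[
C_I=\bigcap_{j\in I}K_j,\qquad Z_I=\bigcap_{j\notin I}K_j.
\]
So $C_I$ involves only unwanted files, and $Z_I$ involves only wanted files. We call the template \emph{balanced} if for each $I$ there is an automorphism $h$ of $T$ such that $hK_j=K_j$ for all $j\notin I$, and
\begin{equation}
\label{eq:balanced}
T=Z_I\oplus hC_I\oplus h^2C_I\oplus\cdots\oplus h^NC_I.
\end{equation}

\begin{lemma}
\label{lem:template}
Suppose that a balanced template has dimension $\tau$, that $\dim Z_I=z$ for all $I$, and that $P\codim K_j\leq(N-1)\tau+z$ for all $j$. Then there is a linear scheme of rate $((N-1)\tau+z)/(N\tau)$.
\end{lemma}
\begin{proof}
For each $I$ fix an automorphism $h$ as above, and let
\[
\Gamma_I=\Bigl\{(v_1,\ldots,v_N)\in T^N:\sum_ih^iv_i\in Z_I\Bigr\}.
\]
This space has dimension $(N-1)\tau+z$. For $j\in I$, let $Y_j$ be the space of linear functionals on $\Gamma_I$ that vanish on $\Gamma_I\cap K_j^N$. By~\eqref{eq:balanced} we have $\Gamma_I\cap C_I^N=0$, so the spaces $Y_j$ together span the dual of $\Gamma_I$.

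Now replace the template by the direct sum of its $M!$ copies under all relabellings of the files. In each copy, use the automorphisms already chosen. This preserves the hypotheses and the claimed rate. It also ensures that $L=(\dim\Gamma_I)/P$ is an integer, and that for $I'\subseteq I$ the dimension of $\sum_{j\in I'}Y_j$ depends only on $|I'|$. By submodularity, this dimension is a concave function of $|I'|$. It takes the value $0$ at $0$ and $PL$ at $P$, so it is at least $|I'|L$.

By Theorem~\ref{thm:Rado}, the dual of $\Gamma_I$ has a basis containing $L$ functionals from each $Y_j$. A functional in $Y_j$ extends to a functional on $T^N$ that vanishes on $K_j^N$. So there are linear maps $\varphi_{i,j}\colon T\to E_j$ for $1\leq i\leq N$ and $j\in I$, with $\varphi_{i,j}(K_j)=0$, such that
\begin{equation}
\label{eq:decode}
\Gamma_I\to E_I,\qquad(v_1,\ldots,v_N)\mapsto\sum_{j\in I}\sum_i\varphi_{i,j}(v_i)
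\end{equation}
is bijective. Thus the determinant of~\eqref{eq:decode} is a non-zero polynomial in the entries of the induced maps $T/K_j\to E_j$. Since $\codim K_j\leq L$, the injectivity of each induced map is also guaranteed by the non-vanishing of a non-zero polynomial. After enlarging the field, we may therefore assume both that~\eqref{eq:decode} is bijective and that $\ker\varphi_{i,j}=K_j$.

For $j\notin I$, choose any $\varphi_j\colon T\to E_j$ with kernel $K_j$, and put $\varphi_{i,j}=\varphi_jh^i$. This map also has kernel $K_j$. Let $V_i$ be the realisation given by $\varphi_{i,1},\ldots,\varphi_{i,M}$. If $(v_1,\ldots,v_N)\in\Gamma_I$ and $j\notin I$, then
\[
\sum_i\varphi_{i,j}(v_i)=\varphi_j\Bigl(\sum_ih^iv_i\Bigr)=0.
\]
So $V_1+\cdots+V_N$ contains the image $E_I$ of~\eqref{eq:decode}.

Finally, apply one uniformly random element of $\prod_j\mathrm{GL}(E_j)$ to all the $V_i$. Their sum still contains $E_I$. Each $V_i$ is now uniformly distributed on the set of realisations, whatever $I$ may be.
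\end{proof}

We now choose the multiplicities. From~\eqref{eq:f}, each $f_k$ is non-decreasing and satisfies $f_k(j+P)=Nf_k(j)$. Hence
\begin{equation}
\label{eq:deltaf}
\Delta f_k=(N-1)f_{k-1}\qquad(k\geq1).
\end{equation}
Let $M\geq2P$, put $r=M-P$, and fix $k$ with $r-P<k\leq r$. Define
\[
\xi_s=\Delta^sf_k(0)=(N-1)^sf_{k-s}(0)\qquad(0\leq s\leq k),
\]
and put $\xi_s=0$ for $s>k$. Since $f_0$ is constant on $\{0,\ldots,P-1\}$, we have
\begin{equation}
\label{eq:vanish}
\Delta^sf_k(0)=0\qquad(k<s<k+P).
\end{equation}
So the identity $\Delta^sf_k(P)=N\Delta^sf_k(0)$ gives the balance equations
\begin{equation}
\label{eq:balance}
\sum_{i=0}^P\binom Pi\xi_{s+i}=N\xi_s\qquad(0\leq s<k).
\end{equation}
As $r<k+P$, Newton's forward difference formula and~\eqref{eq:vanish} also give
\begin{equation}
\label{eq:newton}
f_k(j)=\sum_{s=0}^k\binom js\xi_s\qquad(0\leq j\leq r).
\end{equation}

\begin{construction}[$M\geq2P$, $r=M-P$ and $r-P<k\leq r$]
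\label{con:main}
Choose linear functionals $\ell_1,\ldots,\ell_M$ on $\F^r$, any $r$ of which are independent. (The columns of a Vandermonde matrix will do when $|\F|\geq M$.) The template is a direct sum of blocks of two kinds.

For each $S\subseteq[M]$ with $1\leq|S|\leq k$ there are $\xi_{|S|}$ \emph{sums of type $S$}. Such a block is one-dimensional. Its subspace $K_j$ is zero if $j\in S$, and is the whole block otherwise.

There are also $(N-1)\xi_k$ \emph{exterior blocks}. Each is a copy of $\bigwedge^k\F^r$, with $K_j=\bigwedge^k(\ker\ell_j)$.
\end{construction}

For $(N,M,P)=(2,5,2)$ and $k=2$ we have $\xi_1=2$ and $\xi_2=1$, and we recover the shape used in Subsection~\ref{sec:small}.

\begin{theorem}
\label{thm:lower}
If $M\geq2P$ and $M-2P<k\leq M-P$, then there is a linear scheme of rate $R\bigl(f_k(0)/f_k(M)\bigr)$.
\end{theorem}
\begin{proof}
We check that Construction~\ref{con:main} satisfies the hypotheses of Lemma~\ref{lem:template}. Fix $I$, and let $J=[M]\setminus I$.

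The functionals $\ell_j$ with $j\in J$ form a basis. Let $(e_j)_{j\in J}$ be the dual basis of $\F^r$. An exterior block has a basis consisting of the products $e_S=\bigwedge_{j\in S}e_j$, where $S$ runs over the $k$-subsets of $J$. For $j\in J$, its subspace $K_j$ is spanned by those $e_S$ with $j\notin S$. On the other hand,
\[
\bigcap_{j\in I}{\textstyle\bigwedge^k}(\ker\ell_j)={\textstyle\bigwedge^k}\Bigl(\bigcap_{j\in I}\ker\ell_j\Bigr)=0,
\]
because the space in brackets has dimension $r-P<k$. So $C_I$ is spanned by the sums whose type is contained in $J$; we call these sums \emph{clean}. It also follows that $\bigcap_{j\in[M]}K_j=0$.

We now have a basis of $T$, made up of the sums and the vectors $e_S$. Give a sum of type $S$ the \emph{label} $S\cap J$, and give $e_S$ the label $S$. For $j\in J$, the space $K_j$ is spanned by the basis vectors whose label does not contain $j$.

Let $S\subseteq J$ have size $s$, where $1\leq s\leq k$. Exactly $N\xi_s$ basis vectors have label $S$. For $s<k$ this is~\eqref{eq:balance}. For $s=k$ there are $\xi_k$ sums, and one vector from each exterior block. Exactly $\xi_s$ of these vectors are clean, so we can divide them into groups of $N$, each containing one clean vector. Let $h$ permute every group cyclically and fix the vectors with empty label, which span $Z_I$. Then $h$ preserves $K_j$ for all $j\in J$, and~\eqref{eq:balanced} holds. So the template is balanced.

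The case $s=0$ of~\eqref{eq:balance} gives $z=\dim Z_I=(N-1)f_k(0)$. Counting basis vectors by their labels and using~\eqref{eq:newton}, we obtain
\[
\tau=z+N\bigl(f_k(r)-f_k(0)\bigr)=f_k(M)-f_k(0).
\]
Hence $(N-1)\tau+z=(N-1)f_k(M)$. In the same way, for $j\in J$,
\[
\codim K_j=N\bigl(f_k(r)-f_k(r-1)\bigr)=\Delta f_k(M-1)=(N-1)f_{k-1}(M-1).
\]
Since $I$ was arbitrary, this holds for every $j$. By~\eqref{eq:f} and monotonicity, $Pf_{k-1}(M-1)\leq f_k(M)$. So Lemma~\ref{lem:template} applies, and gives the rate
\[
\frac{(N-1)f_k(M)}{N\bigl(f_k(M)-f_k(0)\bigr)}=R\bigl(f_k(0)/f_k(M)\bigr).\qedhere
\]
\end{proof}

When $k=M-P$, an exterior block is a single sum involving all the files, and we recover Theorem~\ref{thm:BUlower}. For $P=2$ and odd $M$, it is the other value of $k$ that meets our upper bound.

\begin{corollary}
\label{cor:exact}
Let $N\geq2$, and let $M\geq5$ be odd.
\begin{enumerate}
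\item[\emph{(i)}] Over every finite field, $\Clin(N,M,2)=R(\theta^*)$, and this rate is attained.
\item[\emph{(ii)}] The capacity $C(N,M,2)$ lies strictly between the bounds of Theorems~\ref{thm:BUupper} and~\ref{thm:BUlower}.
\end{enumerate}
\end{corollary}
\begin{proof}
By~\eqref{eq:vanish} we have $\Delta^{k+1}f_k(0)=0$. Also $f_k(j)=\nu^jf_k(0)$ for even $j$, and $f_k(j)=\nu^{j-M}f_k(M)$ for odd $j$. Hence
\[
\frac{f_k(0)}{f_k(M)}=\nu^{-M}\,\frac{\sum_{j\text{ odd}}\binom{k+1}j\nu^j}{\sum_{j\text{ even}}\binom{k+1}j\nu^j}
=\nu^{-M}\,\frac{(1+\nu)^{k+1}-(1-\nu)^{k+1}}{(1+\nu)^{k+1}+(1-\nu)^{k+1}}.
\]
For $k=M-3$ this equals $\theta^*$, so Part~(i) follows from Theorems~\ref{thm:upperP2} and~\ref{thm:lower}. For $k=M-2$ it is less than $\nu^{-M}$, which is less than $\theta^*$. Together with Theorem~\ref{thm:strict}, this gives Part~(ii).
\end{proof}

Table~\ref{tab:rates} gives some small cases. The numerical differences are small, as the bounds of~\cite{BU18} were already close to each other.

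\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$(N,M,P)$&Theorem~\ref{thm:BUlower}&Theorem~\ref{thm:lower}&Theorem~\ref{thm:BUupper}\\\hline
$(2,5,2)$&$17/28\approx0.60714$&$\mathbf{14/23}\approx0.60870$&$8/13\approx0.61538$\\\hline
$(3,5,2)$&$42/59\approx0.71186$&$\mathbf{5/7}\approx0.71429$&$18/25=0.72$\\\hline
$(2,7,2)$&$198/361\approx0.54848$&$\mathbf{164/299}\approx0.54849$&$16/29\approx0.55172$\\\hline
$(2,7,3)$&$446/715\approx0.62378$&$5/8=0.625$&$12/19\approx0.63158$\\\hline
$(3,7,3)$&$437/605\approx0.72231$&$21/29\approx0.72414$&$27/37\approx0.72973$\\\hline
\end{tabular}
\caption{Bounds on the rate. The bold entries are equal to $\Clin$. By Theorem~\ref{thm:strict}, every entry in the last column is strictly larger than $C$.}
\label{tab:rates}
\end{table}

\subsection{The Asymptotic Rate}
\label{sec:asymptotic}

When $P$ divides $M$, the capacity is $R(N^{-M/P})$. We show that this formula can be beaten in all the open cases, but that it is asymptotically correct for linear schemes. In contrast, when $\beta\neq0$ the number $\theta^+$ exceeds $N^{-M/P}$ by a factor that is larger than $1$ and depends only on $N$ and $\beta/P$.

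\begin{theorem}
\label{thm:asymptotic}
Fix $N\geq 2$ and $P\geq2$, and define $\theta_M$ by $\Clin(N,M,P)=R(\theta_M)$.
\begin{enumerate}
\item[\emph{(i)}] If $M>2P$ and $P\nmid M$, then $\theta_M>N^{-M/P}$.
\item[\emph{(ii)}] As $M\to\infty$, we have $\theta_M=(1+o(1))N^{-M/P}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r=M-P$ and $g(j)=\sum_{i=0}^{P-1}\nu^{-i}f_r(j+i)$. Then $g(j+1)=\nu g(j)$, so $g(M)=\nu^Mg(0)$. By~\eqref{eq:deltaf},
\begin{equation}
\label{eq:shift}
f_r(j+i)=\sum_{l=0}^i\binom il(N-1)^lf_{r-l}(j)\qquad(0\leq i<P).
\end{equation}
So some combination, with positive coefficients, of the numbers $\nu^Mf_k(0)-f_k(M)$ for $r-P<k\leq r$ is zero. If one of these numbers is positive, then Part~(i) follows from Theorem~\ref{thm:lower}. Otherwise they are all zero. Then~\eqref{eq:shift} gives $f_r(M+i)=\nu^Mf_r(i)$ for $0\leq i<P$, and hence for all $i\geq0$. Applying $\Delta^r$ at $i=0$ gives $f_0(M)=\nu^M$, which means that $P$ divides $M$. This proves Part~(i).

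The lower bound in Part~(ii) follows from Part~(i) and Theorem~\ref{thm:BUupper}. Suppose that the upper bound fails. Then for some $\eta>0$ there are linear schemes, with $M$ arbitrarily large, for which the function
\[
c(j)=\nu^{M-j}D(j)/D(M)
\]
satisfies $c(0)\geq1+\eta$. Note that $c(M)=1$, and that
\[
c(j+P)-c(j)=\nu^{M-j-P}\varepsilon(j)/D(M)\geq0.
\]
As $D$ is non-decreasing, $c(j)\leq N$ for $j>M-P$, and hence for all $j$. Also $c(j)>0$ for all $j$, because $D(0)>0$. So the differences $c(j+P)-c(j)$ have sum at most $PN$. Put $w=\lfloor\sqrt M\rfloor$. By averaging, there is an integer $u\geq0$ with $u+w\leq M-P$ such that
\[
\sum_{j=u}^{u+w-1}\bigl(c(j+P)-c(j)\bigr)=O(1/\sqrt M).
\]

Pass to a subsequence on which $u$ and $M$ are constant modulo $P$, and on which $c(u+j)$ tends to a limit $\gamma(j)$ for each $j\geq0$. Then $\gamma$ has period $P$. It is not constant: we have $\gamma(j)\geq1+\eta$ when $u+j\equiv0\pmod P$, and $\gamma(j)\leq1$ when $u+j\equiv M\pmod P$. So we may write $\gamma(j)=\sum_{\zeta^P=1}a_\zeta\zeta^j$, where $a_\zeta\neq0$ for some $\zeta\neq1$.

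Fix $s\geq1$, multiply~\eqref{eq:differences} by $\nu^{M-u}/D(M)$, and take the limit. The right hand side tends to zero, and so the $s$th difference of $j\mapsto\nu^j\gamma(j)$ at $0$ is non-negative. That is,
\[
\sum_{\zeta^P=1}a_\zeta(\zeta\nu-1)^s\geq0.
\]
This also holds for $s=0$. So the rational function
\[
\sum_{\zeta^P=1}\frac{a_\zeta}{1-(\zeta\nu-1)x}
\]
has a power series with non-negative coefficients. Its radius of convergence is less than $1/(\nu-1)$, because $|\zeta\nu-1|>\nu-1$ for $\zeta\neq1$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at the positive real point of its circle of convergence. But the only possible positive pole of this function is $1/(\nu-1)$. This contradiction completes the proof.
\end{proof}

\section{Conclusions and Problems for Future Research}
\label{sec:conclude}

The best rate of a linear scheme that privately retrieves two files is now known for all numbers of files and servers. For any fixed numbers of servers and wanted files, the amount by which the best linear rate exceeds $1-1/N$ is known asymptotically. We have also seen that, in every open case with $P=2$, neither bound of Banawan and Ulukus is the capacity. Three questions remain.

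\begin{enumerate}
\item Can a non-linear scheme beat $\Clin$? We know only that $14/23\leq C(2,5,2)<8/13$. The proof of Theorem~\ref{thm:differences} depends on intersections of subspaces, and we have no substitute for them in general.

\item What is $\Clin(N,M,P)$ when $P\geq3$? The proof of Theorem~\ref{thm:upperP2} works because the signs in an Euler characteristic have period $2$, which is then equal to $P$. We do not claim that Construction~\ref{con:main} is optimal for larger $P$.

\item How short can the files be in an optimal linear scheme? The factor $M!$ in the proof of Lemma~\ref{lem:template} was not needed in Subsection~\ref{sec:small}, and it would be interesting to remove it in general.
\end{enumerate}

\end{document}
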